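\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand\F{\mathbb F}
\newcommand\Ring{\mathcal R}
\newcommand\Alg{\mathcal A}
\newcommand\Blg{\mathcal B}
\newcommand\Clg{\mathcal C}
\newcommand\Diag{\mathcal D}
\newcommand\HD{\mathcal H}
\newcommand\Hup{\mathcal H^\wedge}
\newcommand\CFL{\mathit{CFL}}
\newcommand\Ralg{R^{alg}}
\newcommand\DT{\boxtimes}
\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\g{\mathbf g}
\newcommand\odd{\mathbf o}
\newcommand\Id[1]{\mathbf I_{#1}}

\begin{document}
\title{Algebras with matchings and closures of tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ozsv\'ath and Szab\'o compute link Floer homology as a tensor product of explicit bimodules. We deduce their theorem from their earlier results on tangles without closed components. The proof needs no new pairing theorem and no model computation of holomorphic curves.
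\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the theorem of Ozsv\'ath and Szab\'o~\cite{Links} that bordered algebras compute link Floer homology.

Let $L\subset S^3$ be an oriented link with $\ell$ components, and let $\Diag$ be a generic planar diagram for it. Mark the lowest point of each component, and suppose, as in~\cite{Links}, that each marked minimum joins the two leftmost strands. Number the components by their marked minima, from top to bottom, so that the last one is the distinguished component. Let $\F=\mathbb Z/2\mathbb Z$, and set
\[ u_i=w_iz_i,\qquad \Ring=\F[w_1,z_1,\dots,w_\ell,z_\ell]/(u_\ell). \]
The variables $w_i$ and $z_i$ belong to the left and right strands at the $i^{th}$ marked minimum. (Reversing a component only exchanges their roles.) The link Floer complex $\CFL(L)$ is a finitely generated free complex over $\Ring$, defined up to homotopy equivalence.

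Cut the part $\Diag^+$ of $\Diag$ above the global minimum into elementary pieces. Crossings, maxima and unmarked minima have curved type $DA$ bimodules, defined in~\cite{HolKnot}. A marked minimum has a bimodule $V$, defined in~\cite{Links} and described in Section~\ref{sec:Min} below. Their tensor product is a type $D$ structure $\Ralg(\Diag^+)$ over $\Blg(1)$, with coefficients in $\F[w_i,z_i]_{i<\ell}$. We identify the subalgebra $\Clg(1)=\F[U_1,U_2]/(U_1U_2)$ of $\Blg(1)$ with $\F[w_\ell,z_\ell]/(u_\ell)$. A type $D$ structure over $\Clg(1)$ with these coefficients is then a free complex over $\Ring$.

\begin{thm}[{\cite[Theorems~1.2 and~8.3]{Links}}]
\label{thm:Main}
$\Ralg(\Diag^+)$ is homotopy equivalent to a finitely generated type $D$ structure $R(\Diag)$ over $\Clg(1)$. For any such $R(\Diag)$ there is a homotopy equivalence
\[ R(\Diag)\simeq \CFL(L) \]
over $\Ring$, respecting the relative Maslov and Alexander gradings. In particular, setting all variables to zero in $R(\Diag)$ gives a complex with homology $\widehat{\mathit{HFL}}(L)$.
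\end{thm}

The proof in~\cite{Links} extends the holomorphic bimodules and the pairing theorem of~\cite{HolKnot} to diagrams with closed components. It then counts curves in the diagram of a marked minimum, and compares the result with $V$ by Koszul duality. We replace these steps by a direct formula for closing up a tangle. Let $Q_n=\Id{\{1,3,\dots,2n-1\}}\cdot\Blg(n)$, a right ideal in the bordered algebra, with $w_i$ and $z_i$ acting as $U_{2i-1}$ and $U_{2i}$.

\begin{thm}
\label{thm:Close}
Let $T$ be an upper diagram consisting of $\ell$ arcs, the $i^{th}$ of which joins the endpoints $2i-1$ and $2i$. Let $L$ be its closure by $\ell$ cups, and let $R(\Hup)$ be the type $D$ structure associated in~\cite{HolKnot} to its Heegaard diagram. Then $L$ has a Heegaard diagram $\HD$ with a surjective chain map
\[ \CFL(\HD)\to Q_\ell\DT R(\Hup) \]
whose kernel has a finite filtration with quotients contractible over $\Ring$.
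\end{thm}

To prove this, we draw the new $\alpha$-circles of $\HD$ along the $\alpha$-arcs of $\Hup$, so that the target and a quotient of the source count the same curves. One identity between local multiplicities then contracts the kernel. Theorem~\ref{thm:Main} follows because $V$ is obtained from a two-step free resolution of $Q_1$.

Like~\cite{Links}, we take as known the theory for diagrams with no closed components~\cite{Bordered2,HolKnot}. The statements we use are listed in Section~\ref{subsec:Known}. From~\cite{Links} we take only the definition of $V$. Its holomorphic invariants of intermediate marked diagrams play no role here.

Three ingredients have antecedents. For four-ended tangles, Zibrowius~\cite{Zibrowius} recovers the link Floer complex of a closure by joining four $\alpha$-arcs into a circle. His invariant has generators on all four arcs, whereas $R(\Hup)$ lacks some generators of the closed diagram, and our task is to discard these. The contraction is built from the relative homology action of Ni~\cite{Ni} and Zemke~\cite{Zemke}. Finally, a version of the bimodule $P$ of Section~\ref{sec:Min} appears in Ozsv\'ath and Szab\'o's construction for an unmarked minimum~\cite[Section~9]{Bordered1}.

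The note is organized as follows. Section~\ref{sec:HFL} recalls link Floer homology. In Section~\ref{sec:Heeg} we construct $\HD$ and contract the kernel. Section~\ref{sec:Alg} treats the algebras, and Section~\ref{sec:Hol} proves Theorem~\ref{thm:Close}. We study $V$ in Section~\ref{sec:Min}, and prove Theorem~\ref{thm:Main} in Section~\ref{sec:Final}.

\section{Link Floer homology}
\label{sec:HFL}

Let $\HD$ be an admissible $2\ell$-pointed Heegaard diagram for $L$, with surface $\Sigma$; see~\cite{HFL}. We use the same letter for a basepoint and its variable. Let $A_i$ and $B_i$ be the components of the complements of the $\alpha$- and $\beta$-circles, respectively, which contain $w_i$ and $z_i$. The complex $\CFL(\HD)$ is free over $\Ring$ on the Heegaard states, with
\begin{equation}
\label{eq:Diff}
\partial\x=\sum_{\y}\ \sum_{\phi\in\pi_2(\x,\y),\ \mu(\phi)=1}
\#\widehat{\mathcal M}(\phi)\prod_i w_i^{n_{w_i}(\phi)}z_i^{n_{z_i}(\phi)}\cdot\y .
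\end{equation}
We use the cylindrical moduli spaces of~\cite{Lipshitz}. We record the Maslov grading through the $\Delta$-grading, in which $\partial$ and all the variables have degree $-1$. All complexes and maps below respect the relative $\Delta$- and Alexander gradings.

\begin{lemma}[cf.~\cite{Ni,Zemke}]
\label{lem:Action}
Let $q\in A_i$ and $q'\in A_j$, with $i\neq j$, lie in the same $B_k$. Define $\mathsf A$ by inserting the factor $n_q(\phi)-n_{q'}(\phi)$ in~\eqref{eq:Diff}. Then $\partial\mathsf A+\mathsf A\partial=u_i+u_j$.
\end{lemma}

\begin{proof}
The factor is additive, so the left side counts broken flowlines of index two, weighted by the factor of their total class. The number of these in a given class is odd exactly for the classes $A_m$ and $B_m$ of boundary degenerations~\cite[Lemma~4.3 and Theorem~5.5]{HFL}. Among these classes, the factor is odd only for $A_i$ and $A_j$.
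\end{proof}

Quasi-isomorphic free complexes over $\Ring$ need not be homotopy equivalent, so we use a finer notion. Call a chain map a \emph{weak equivalence} if it induces a quasi-isomorphism on $\mathrm{Hom}_{\Ring}(F,-)$ for every finitely generated free complex $F$. Homotopy equivalences are weak equivalences.

\begin{lemma}
\label{lem:Weak}
A surjection whose kernel has a finite filtration with contractible quotients is a weak equivalence. Two finitely generated free complexes joined by a zigzag of weak equivalences are homotopy equivalent.
\end{lemma}

\begin{proof}
The functor $\mathrm{Hom}_\Ring(F,-)$ is exact and preserves contractibility, which gives the first claim. The second is Yoneda's lemma in the homotopy category of finitely generated free complexes.
\end{proof}

\section{Heegaard diagrams for closures}
\label{sec:Heeg}

\subsection{The diagram}

Let $T$ be as in Theorem~\ref{thm:Close}, with upper Heegaard diagram $\Hup$ \cite[Section~2]{HolKnot}. Collapse its boundary circles to points $p_1,\dots,p_{2\ell}$, obtaining a closed surface $\Sigma$ of genus $g$. The arcs $\alpha_k$ from $p_k$ to $p_{k+1}$ join to form one arc $\lambda$. There are also $g$ circles $\boldsymbol\alpha^c$ disjoint from $\lambda$, and $g+\ell-1$ circles $\boldsymbol\beta$. Put $w_i=p_{2i-1}$ and $z_i=p_{2i}$. These two points lie in one component $B_i$ of $\Sigma\setminus\boldsymbol\beta$.

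Choose coordinates near $\lambda$ in which $\lambda$ is horizontal, $p_k=(k,0)$, and the $\beta$-curves are vertical. Around each basepoint $q$ fix a small disk $N_q$ missing $\boldsymbol\beta$. For $1\le j<\ell$, take a smooth monotone function $f_j$ on an interval just long enough to span the disks around $w_j,z_j,w_{j+1},z_{j+1}$. We require $f_j=-1$ along the first two disks and $f_j=1$ along the last two. For small $\epsilon>0$, the graph of $\epsilon f_j$ crosses all four disks, passing below $w_j,z_j$ and above $w_{j+1},z_{j+1}$.

Close this graph to a circle $\gamma_j$ by a \emph{return arc} which misses the disks. From the right end of the graph, it runs back above $\lambda$ and $\gamma_1,\dots,\gamma_{j-1}$, goes around them on the left, and runs forward below them to the left end. The circles $\gamma_j$ are nested, and $\gamma_j$ encloses $p_1,\dots,p_{2j}$. Let
\[ \HD=(\Sigma,\ \boldsymbol\alpha^c\cup\{\gamma_1,\dots,\gamma_{\ell-1}\},\ \boldsymbol\beta,\ \{w_i\},\{z_i\}). \]
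The arc $\alpha_{2i-1}$ joins $w_i$ to $z_i$ in the complement of the $\alpha$-circles, so $\HD$ represents $L$.

For $q\in\{w_i,z_i\}$, let $q^+\in N_q$ be a point above $\gamma_{i-1}$ (if $i>1$), and let $q^-\in N_q$ be a point below $\gamma_i$ (if $i<\ell$). Thus $q^+\in A_{i-1}\cap B_i$ and $q^-\in A_{i+1}\cap B_i$.

The diagram $\HD$ is admissible. Indeed, a periodic domain has the form $\sum c_i(A_i-B_i)$, and its multiplicities at $w_{j+1}^+$ and $z_j^-$ are $c_j-c_{j+1}$ and $c_{j+1}-c_j$. If it is non-negative, then all the $c_i$ agree, and it is zero.

\subsection{Walls}

As a vector space, $C=\CFL(\HD)$ has a basis of \emph{monomials} $\xi=\prod_q q^{a_q(\xi)}\cdot\x$ not divisible by $u_\ell$. Write $x_j$ for the point of $\x$ on $\gamma_j$. An \emph{arrow} from $\xi$ to $\eta$ is a non-negative domain $\phi$ between their states with $a_q(\eta)=a_q(\xi)+n_q(\phi)$ for all basepoints $q$. Every term of $\partial$ or $\mathsf A$ comes from an arrow.

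For $p\in\{w_j,z_j\}$ and $t\in\{w_{j+1},z_{j+1}\}$, let $\gamma_j[p,t]$ be the part of the graph between $p$ and $t$. Set
\[ \nu_{p,t}(\xi)=a_p(\xi)+\begin{cases}0&\text{if }x_j\in\gamma_j[p,t],\\ 1&\text{otherwise.}\end{cases} \]
We use the convention that a domain lies to the left of its $\alpha$-boundary, oriented from the initial state to the final one. (With the other convention, reflect the construction in $\lambda$.) Counted with sign, the boundary of an arrow $\phi$ enters $\gamma_j[p,t]$ exactly $n_p-n_{p^-}$ times at the left end, and $n_t-n_{t^+}$ times at the right end. Hence
\begin{equation}
\label{eq:Key}
\nu_{p,t}(\eta)-\nu_{p,t}(\xi)=n_{p^-}(\phi)+n_{t^+}(\phi)-n_t(\phi).
\end{equation}

\begin{defn}
A \emph{wall system} for $\xi$ is a choice of $t_i\in\{w_i,z_i\}$, for $1\le i\le\ell$, such that $a_{t_i}(\xi)=0$ for all $i$ and $x_j\in\gamma_j[t_j,t_{j+1}]$ for all $j<\ell$. Let $K\subset C$ be the span of the monomials with no wall system.
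\end{defn}

Equivalently, the conditions are $a_{t_\ell}(\xi)=0$ and $\nu_{t_j,t_{j+1}}(\xi)=0$ for $j<\ell$.

\begin{lemma}
\label{lem:Walls}
Let $\phi$ be an arrow from $\xi$ to $\eta$, and let $(t_i)$ be a wall system for $\eta$. Then $(t_i)$ is a wall system for $\xi$, and $\phi$ vanishes on every $N_{t_i}$. In particular, the submodule $K$ is a subcomplex.
\end{lemma}

\begin{proof}
Since $a_{t_i}(\eta)=0$, we have $a_{t_i}(\xi)=n_{t_i}(\phi)=0$. Now~\eqref{eq:Key} gives $0=\nu_{t_j,t_{j+1}}(\xi)+n_{t_j^-}(\phi)+n_{t_{j+1}^+}(\phi)$, and all three terms are non-negative.
\end{proof}

\begin{prop}
\label{prop:Kernel}
$K$ has a finite filtration by subcomplexes whose quotients are contractible over $\Ring$.
\end{prop}

\begin{proof}
Given a monomial $\xi$, we look for walls from right to left. Let $s_\ell=z_\ell$ if $a_{z_\ell}(\xi)=0$, and $s_\ell=w_\ell$ otherwise. Given $s_{j+1}$, let $s_j$ be the first $p$ in the list $z_j,w_j$ with $\nu_{p,s_{j+1}}(\xi)=0$. If there is none, put $s_j=*$ and stop. This produces a word $s(\xi)=s_\ell s_{\ell-1}\cdots$, and $a_{s_i}(\xi)=0$ whenever $s_i\neq *$.

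A word without $*$ is a wall system. Conversely, suppose $\xi$ has a wall system $(t_i)$. Moving $t$ to the right does not increase $\nu_{p,t}$, so by descending induction each $s_j$ is a basepoint at or to the right of $t_j$. Thus $K$ is spanned by the monomials whose word ends in $*$.

Order the words lexicographically, with $z_i<w_i<*$. We claim that an arrow $\phi$ from $\xi$ to $\eta$ satisfies $s(\xi)\le s(\eta)$. The first letter cannot decrease. If the words agree through the letter $t=s_{j+1}$, then $n_t(\phi)=0$. By~\eqref{eq:Key}, neither $\nu_{z_j,t}$ nor $\nu_{w_j,t}$ decreases, so the next letter does not either. Multiplication by a variable likewise cannot decrease the word. Hence the words filter $K$ by subcomplexes over $\Ring$.

Let $C_s$ be the quotient belonging to a word with $s_j=*$, and put $t=s_{j+1}$. Its basis consists of the monomials whose word begins $s_\ell\cdots s_{j+1}$ and which satisfy
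\begin{equation}
\label{eq:Dead}
\nu_{w_j,t}\ge1,\qquad \nu_{z_j,t}\ge1.
\end{equation}
The condition on the word does not involve the exponents of $w_j$ and $z_j$. Therefore $u_j$ acts injectively on $C_s$. On the other hand, $u_{j+1}$ acts as zero, since $a_t=0$ for all basis elements. Apply Lemma~\ref{lem:Action} to the points $t^+$ and $t$. The operator $\mathsf A$ preserves the filtration, and on $C_s$ it satisfies
\[ \partial\mathsf A+\mathsf A\partial=u_j. \]

An arrow contributing to $\mathsf A$ on $C_s$ has $n_t=0$ and $n_{t^+}\ge1$. By~\eqref{eq:Key} and~\eqref{eq:Dead}, its target $\eta$ has $\nu_{w_j,t}\geq 2$ and $\nu_{z_j,t}\ge2$. So $\eta$ is divisible by $u_j$, and $\eta/u_j$ still satisfies~\eqref{eq:Dead}. Thus $\mathsf A=u_jh$ for an $\Ring$-linear map $h\colon C_s\to C_s$. Cancelling $u_j$ gives $\partial h+h\partial=1$.
\end{proof}

\section{Algebra}
\label{sec:Alg}

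\subsection{The bordered algebras}

We follow~\cite[Section~2]{Bordered2}. An \emph{idempotent state} is a set $\x=\{x_1<\dots<x_n\}\subset\{0,\dots,2n\}$. Let $v_k^\x$ be the number of its elements which are at least $k$. In the algebra $\Blg_0(n)$, each summand $\Id\x\Blg_0(n)\Id\y$ is free of rank one over $\F[U_1,\dots,U_{2n}]$. Its generator has weights $\omega_k=\frac12|v_k^\x-v_k^\y|$, and $U_k$ raises $\omega_k$ by one. Monomial multiples of the generators are called \emph{pure}. They are determined by their idempotents and weights, and they multiply by adding weights. The elements $R_k$ and $L_k$, with $\omega_k=\frac12$, move an element of the state from $k-1$ to $k$ and back.

The algebra $\Blg(n)$ is the quotient of $\Blg_0(n)$ by
\begin{equation}
\label{eq:Rel}
R_kR_{k+1}=0,\qquad L_{k+1}L_k=0,\qquad \Id\x U_k=0\ \text{ if }k-1,k\notin\x.
\end{equation}
In it, $\Id\x\Blg(n)\Id\y=0$ unless $\x$ and $\y$ are \emph{close}, meaning that $|x_i-y_i|\le1$ for all $i$. The subalgebra $\Clg(n)$ uses only the states which avoid $0$ and $2n$. A matching of the $2n$ strands determines the curvature $\sum U_iU_j$, summed over matched pairs.

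Call a state $\x$ for $\Blg(n+1)$ \emph{preferred} if $v_3^\x\le n\le v_2^\x$; that is, if $x_1\le2\le x_2$. We then write $\x=(e,\x')$, where $e=x_1$ and $\x'=\{x_2-2,\dots,x_{n+1}-2\}$. All pairs occur, except those with $e=2$ and $0\in\x'$.

A pure element $a$ between preferred states determines $\bar a\in\Blg(1)$, which carries its first two weights, and $a'\in\Blg(n)$, which carries the others. Put $\Theta(a)=\bar a\otimes a'$. If either state of $a$ is not preferred, take $\bar a$, $a'$ and $\Theta(a)$ to be zero.

\begin{lemma}
\label{lem:Theta}
$\Theta\colon\Blg(n+1)\to\Blg(1)\otimes\Blg(n)$ is well defined and multiplicative.
\end{lemma}

\begin{proof}
By~\cite[Theorem~1.2]{MMW}, $\Blg(n+1)$ is the path algebra on the $L_k,R_k,U_k$, modulo the following relations: those in~\eqref{eq:Rel}; centrality of the $U_k$; commutation of generators whose indices differ by at least two; and the loop relations $L_kR_k=U_k$ and $R_kL_k=U_k$, wherever the left side is defined.

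A relation involving only preferred states maps to a valid relation. Preferredness imposes separate conditions on $v_2$ and $v_3$, so a path of length two with preferred ends and a non-preferred middle is a loop. There are two such loops. One is $L_2R_2$ at a state with $e=0$. The other is $R_3L_3$ at a state with $0,1\notin\x'$. In these cases $\Theta(U_2)$ and $\Theta(U_3)$, respectively, vanish by~\eqref{eq:Rel}, as required.

Finally, a pure element between preferred states is represented by a path along which each $v_k$ is monotone. This path stays among the preferred states, so the homomorphism has the stated form.
\end{proof}

Let $\odd=\{1,3,\dots,2n-1\}$, so that $Q_n=\Id\odd\Blg(n)$. By~\eqref{eq:Rel}, $Q_1$ has the basis
\[ 1,\qquad U_1^{k+1},\qquad U_2^{k+1},\qquad L_1U_1^k,\qquad R_2U_2^k\qquad(k\ge0). \]

\begin{lemma}
\label{lem:Q}
A pure element $b\in\Id\odd\Blg_0(n)\Id\y$ is non-zero in $Q_n$ if and only if, for each $i$, one of $\omega_{2i-1}(b)$ and $\omega_{2i}(b)$ vanishes.
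\end{lemma}

\begin{proof}
Suppose first that $\y$ is not close to $\odd$, so that $b=0$. If $y_i\ge2i+1$, then $\omega_{2i+1}$ and $\omega_{2i+2}$ are both positive. The case $y_i\le 2i-3$ is symmetric.

If $\y$ is close to $\odd$, then $b$ is the product, in any order, of factors $b_i$ supported on the strands $2i-1,2i$. If both weights of $b_i$ are positive, put it first. It is a multiple of $U_{2i-1}U_{2i}$, $R_{2i}U_{2i-1}$ or $L_{2i-1}U_{2i}$, and $\Id\odd$ times each of these vanishes by~\eqref{eq:Rel}. If there is no such $i$, then iterating $\Theta$ takes $b$ to the non-zero element $b_1\otimes\dots\otimes b_n$ of $Q_1^{\otimes n}$.
\end{proof}

\subsection{Diagrams without closed components}
\label{subsec:Known}

Given a matching, $\Alg(n)$ is the differential algebra obtained from $\Blg(n)$ by adjoining a central element $C_{\{i,j\}}$ for each matched pair, with $C_{\{i,j\}}^2=0$ and $dC_{\{i,j\}}=U_iU_j$. It has the same weights as $U_iU_j$. Adding $\sum C_{\{i,j\}}\otimes\mathrm{id}$ to $\delta^1$ turns a curved type $D$ structure $Z$ over $\Blg(n)$ into an ordinary one over $\Alg(n)$, which we call $\tau Z$.

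An unmarked elementary piece has a strictly unital bimodule $M$ over the algebras $\Alg$~\cite{Bordered2}, and a curved one $M^\star$ over the algebras $\Blg$~\cite{HolKnot}. We use the following results.

\begin{itemize}
\item[(K1)] The bimodules $M^\star$ take type $D$ structures over $\Clg$ to type $D$ structures over $\Clg$. If $T$ is an upper diagram in bridge position with no closed components, and $\Hup$ is its Heegaard diagram, then their tensor product $\Ralg(T)$ is homotopy equivalent to $R(\Hup)$, for any generic almost-complex structure. See~\cite{HolKnot}, especially Sections~6, 12 and~14.

\item[(K2)] There are homotopy equivalences $\tau(M^\star\DT Z)\simeq M\DT\tau Z$, induced by equivalences of bimodules~\cite[Section~12]{HolKnot}.

\item[(K3)] Up to homotopy equivalence, the tensor product of the bimodules $M$ of consecutive unmarked pieces is invariant under planar isotopy and the second and third Reidemeister moves. Reversing the order of the strands takes the bimodule of a leftmost minimum to one equivalent to that of a rightmost minimum. See~\cite[Sections~4, 7, 8 and~10]{Bordered2}.
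\end{itemize}

The sums in our tensor products are finite for the usual reason. The $\Delta$-grading bounds the weight of an output. For an unmarked piece, the Alexander gradings then bound the weights of the inputs. For a marked minimum, no operation has more than two inputs.

\section{Holomorphic curves}
\label{sec:Hol}

We recall $R(\Hup)$ from~\cite[Sections~4--6]{HolKnot}. A generator $\x$ has one point on each $\beta$-circle, one on each circle of $\boldsymbol\alpha^c$, and $\ell-1$ points on distinct arcs $\alpha_k$. Its idempotent is the set of $k\in\{1,\dots,2\ell-1\}$ with $\alpha_k$ unoccupied.

The map $\delta^1$ counts embedded holomorphic curves in $(\Sigma\setminus\{p_k\})\times[0,1]\times\mathbb R$ whose domain has Maslov index one. At the punctures $p_k$ they are asymptotic to simple Reeb orbits or to Reeb chords of length $\frac12$, and at each height their boundary occupies each $\alpha_k$ at most once. The coefficient of a domain is the pure element whose weight $\omega_k$ is the average of its multiplicities just above and just below $p_k$.

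\begin{prop}
\label{prop:Quotient}
For suitable almost-complex structures and small $\epsilon$, there is an isomorphism $C/K\cong Q_\ell\DT R(\Hup)$ of complexes over $\Ring$.
\end{prop}

\begin{proof}
\emph{Generators.} Let $\xi$ be a monomial with a wall system. Project its points $x_j$ vertically to $\lambda$, obtaining a generator $\x$ of $R(\Hup)$. Let $b_\xi$ be $\prod_kU_k^{a_{p_k}(\xi)}$ times the generator of $\Blg_0(\ell)$ from $\odd$ to the idempotent of $\x$. Suppose $q\in\{w_i,z_i\}$, and let $m_q$ points of $\x\cap\lambda$ lie to the left of $q$. Then
\begin{equation}
\label{eq:Weight}
\omega_q(b_\xi)=a_q(\xi)+\tfrac12|m_q-(i-1)|.
\end{equation}
So $(t_i)$ is a wall system exactly when $\omega_{t_i}(b_\xi)=0$ for all $i$. By Lemma~\ref{lem:Q}, the map $\xi\mapsto b_\xi\otimes\x$ is a bijection of bases. Its inverse lifts the $j^{th}$ point on $\lambda$ to $\gamma_j$. The map is $\Ring$-linear.

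\emph{Domains.} We compare the coefficients of $\eta$ in $\partial\xi$ on the two sides. Fix a wall system $(t_i)$ for $\eta$. On either side, a domain can contribute only if $(t_i)$ is a wall system for $\xi$ and the domain vanishes on every $N_{t_i}$. In $C/K$ this is Lemma~\ref{lem:Walls}; in $Q_\ell\DT R(\Hup)$ it holds because weights add.

The $\alpha$-boundary of such a domain lies on $\boldsymbol\alpha^c$ and the arcs
\[ \gamma_j[t_j,t_{j+1}]\setminus(N_{t_j}\cup N_{t_{j+1}}),\qquad 1\le j<\ell, \]
with $\epsilon>0$ for $\HD$ and $\epsilon=0$ for $\Hup$. Indeed, its multiplicity is zero at the walls, and there are no corners on the remaining parts of the $\gamma_j$ or of $\lambda$. \emph{These arcs remain disjoint and transverse to $\boldsymbol\beta$ at $\epsilon=0$.} Thus the two sets of domains are identified, and the identification preserves the Maslov index.

It also preserves coefficients. Let $\phi$ be such an arrow, and let $q$ be a basepoint strictly between $t_j$ and $t_{j+1}$. Let $q'=q^\pm$ be the point across $\gamma_j$ from $q$. The last term of~\eqref{eq:Weight} is $\frac12$ if $q$ separates $x_j$ from $\alpha_{2j}$, and is zero otherwise. The boundary of $\phi$ passes $q$ towards $\alpha_{2j}$ a net $n_q-n_{q'}$ times, so
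\[ \omega_q(b_\eta)-\omega_q(b_\xi)=n_q-\tfrac12(n_q-n_{q'})=\tfrac12(n_q+n_{q'}). \]
This is the weight prescribed in $R(\Hup)$. At any other basepoint the multiplicity is locally constant, and both rules give $n_q$.

\emph{Curves.} Choose the almost-complex structure $J$ to be split over each $N_q$, with $\lambda$ real in a holomorphic coordinate there. For a domain $\phi$ as above, let $\mathcal M_\epsilon(\phi)$ be the space of embedded $J$-holomorphic curves in $\Sigma\times[0,1]\times\mathbb R$ with domain $\phi$ and boundary on $\boldsymbol\beta$, $\boldsymbol\alpha^c$ and the displayed arcs, modulo translation. By the open mapping theorem, a curve with domain $\phi$ avoids the disks $N_{t_i}$. So for $\epsilon>0$ this is the moduli space in~\eqref{eq:Diff}.

Take $J$ generic, so that all the spaces $\mathcal M_0$ are regular, and their rigid curves meet the fibers over the $p_k$ transversely and at distinct heights. (For these transversality statements see~\cite[Section~3]{Lipshitz} and~\cite[Section~5]{HolKnot}.) Deleting the intersections with these fibers turns an interior point into a simple orbit, and a boundary point into a chord of length $\frac12$. Removal of singularities reverses the process. The occupancy condition is automatic, since each displayed arc carries exactly one boundary arc of the curve. Thus, when $\mu(\phi)=1$, the number $\#\mathcal M_0(\phi)$ is the count in $R(\Hup)$.

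Now let $\epsilon\to0$, with $\mu(\phi)=1$. No closed component or boundary degeneration can form, since $\phi$ vanishes near every $t_i$. No breaking can occur, since the index is one and the limiting problem is regular. Gromov compactness and the implicit function theorem give $\mathcal M_\epsilon(\phi)\cong\mathcal M_0(\phi)$ for small $\epsilon$. By admissibility there are finitely many non-negative $\phi$ of index one, so one $\epsilon$ serves for all of them and for all wall systems. A further small perturbation of $J$, making it generic for $\HD$, leaves these counts unchanged.

\emph{Gradings.} Two states with a common wall system $(t_i)$ are joined by a domain, possibly with negative multiplicities, which vanishes on the $N_{t_i}$. To find one, start from any domain, add multiples of the $A_i$ so that its boundary misses the return arcs, and then add multiples of the $B_i$. We have matched the index and the coefficient of such a domain, so the relative gradings of the two states agree on both sides. Finger moves of the $\beta$-circles do not change the relative gradings of existing states. For this comparison we may therefore assume that some state has every $x_j$ over $\alpha_{2j}$. That state admits every wall system, so all relative gradings agree.
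\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Close}]
Combine Propositions~\ref{prop:Kernel} and~\ref{prop:Quotient}.
\end{proof}

\section{The marked minimum}
\label{sec:Min}

\subsection{A resolution}

Let $N$ be a strictly unital right $\mathcal A_\infty$ module over $\Blg(1)$. It determines a type $DA$ bimodule with input algebra $\Blg(n+1)$ and output algebra $\Blg(n)$. This has one summand $N\Id{\{e\}}$ for each preferred state $(e,\x')$, with left idempotent $\x'$, and operations
\[ \delta^1_{k+1}(v,a_1,\dots,a_k)=a_1'\cdots a_k'\otimes m_{k+1}(v,\bar a_1,\dots,\bar a_k). \]
The structure relations follow from Lemma~\ref{lem:Theta}. When strands $1$ and $2$ are matched, it is also a curved bimodule, because $U_1U_2=0$ in $\Blg(1)$.

Let $P$ be the bimodule obtained from $N=Q_1$, with $w,z$ acting as $U_1,U_2$. A state close to $\odd$ is preferred. So by Lemma~\ref{lem:Q}, $\Theta$ gives a bijection of bases, and hence an isomorphism of modules
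\begin{equation}
\label{eq:QP}
Q_{n+1}\cong Q_n\DT P.
\end{equation}

Over $\F[w,z]$, the module $Q_1$ has a free resolution $0\to Y\xrightarrow{d}X\to Q_1\to0$. Here $X$ has generators $X_0,X_1,X_2$, which map to $L_1,1,R_2$ and have the weights of these elements. The module $Y$ has generators $Y_0,Y_1,Y_2$, with
\[ dY_0=zX_0,\qquad dY_1=wzX_1,\qquad dY_2=wX_2. \]
For a non-zero pure $a\in\Id{\{e\}}\Blg(1)\Id{\{f\}}$, let $X_e\cdot a$ be the monomial multiple of $X_f$ whose weight is the sum of the weights of $X_e$ and $a$. This lifts the action on $Q_1$. For $x\in X$ and $y\in Y$, put
\begin{gather*}
m_1(y)=dy,\qquad m_2(x,a)=x\cdot a,\qquad m_2(y,a)=d^{-1}(dy\cdot a),\\
m_3(x,a,b)=d^{-1}\bigl((x\cdot a)\cdot b+x\cdot(ab)\bigr),
\end{gather*}
and let all other operations vanish. The $\mathcal A_\infty$ relations with values in $X$ are these definitions. Those with values in $Y$ follow on applying the injective map $d$.

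The bimodule obtained from $N=X\oplus Y$ is the bimodule $V$ of~\cite[Section~6.2]{Links}, whose defining diagram lists the values of these formulas. For example,
\[ m_3(X_2,L_2U_2^l,L_1U_1^k)=d^{-1}(w^kz^{l+1}X_0)=w^kz^lY_0. \]

\begin{lemma}
\label{lem:VP}
Replacing every factor $V$ by $P$ in the complex $Q_1\DT\Ralg(\Diag^+)$ is a weak equivalence.
\end{lemma}

\begin{proof}
We replace one factor at a time. The augmentation $V\to P$ is a strict surjection with kernel $Y\oplus dY$. It induces a surjection of complexes whose kernel, as an $\Ring$-module, splits correspondingly as $E\oplus E'$. The only operation from $Y$ to $X$ is $d$, and its algebra output is $1$. By strict unitality of the other factors, the component $E\to E'$ of the differential is just $d$, which is an isomorphism. So the kernel is $E\oplus\partial E$, which is contractible. Now apply Lemma~\ref{lem:Weak}.
\end{proof}

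\subsection{Restricting idempotents}

\begin{lemma}
\label{lem:Restrict}
Let $Z$ be a finitely generated curved type $D$ structure over $\Clg(n+1)$, possibly with polynomial coefficients, for which strands $1$ and $2$ are matched. Then $V\DT Z$ is homotopy equivalent to a finitely generated type $D$ structure over $\Clg(n)$.
\end{lemma}

\begin{proof}
Setting to zero all variables and all algebra elements of positive weight turns a type $D$ structure into a chain complex, which splits by idempotents. Cancelling arrows with coefficient $1$ gives an equivalent type $D$ structure generated by the homology of this complex. Do this first for $Z$. It then suffices to show that the complex for $V\DT Z$ is acyclic in the idempotents containing $0$ or $2n$. We may assume $n>0$, and then none of its generators has an idempotent containing $2n$.

The generators whose idempotent contains $0$ are $X_1\otimes\zeta$ and $Y_1\otimes\zeta$, where the idempotent of $\zeta$ contains $1$ and $2$. The differential on them is
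\[ X_1\otimes\zeta\mapsto Y_1\otimes(D_1D_2+D_2D_1)\zeta, \]
where $D_k$ is the coefficient of $U_k$ in the differential of $Z$.

In the idempotent of $\zeta$ we have $U_1U_2\ne0$. Indeed, a path of this weight keeps two elements in $\{0,1,2\}$, so no relation~\eqref{eq:Rel} applies to it. Since $0$ is never occupied in $\Clg(n+1)$, the only non-trivial factorizations of this element there are $U_1\cdot U_2$ and $U_2\cdot U_1$. The term $U_1U_2$ of the curvature therefore gives $(D_1D_2+D_2D_1)\zeta=\zeta$, and the complex is acyclic.
\end{proof}

\subsection{Lowering a marked minimum}

It remains to move the marked minima to the bottom of the diagram. We do this over the algebras $\Alg$, with strands $1$ and $2$ matched. Extend $\Theta$ by $C_{\{1,2\}}\mapsto0$ and $C_{\{i+2,j+2\}}\mapsto1\otimes C_{\{i,j\}}$. This extends $P$, and $\tau(P\DT Z)=P\DT\tau Z$. For the matching $\{2i-1,2i\}$, let every $C_{\{2i-1,2i\}}$ act on $Q_n$ by zero. Then $Q_n\DT\tau Z=Q_n\DT Z$, and~\eqref{eq:QP} still holds.

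Let $\iota\colon\Alg(n)\to\Alg(n+1)$ send $\Id\x$ to $\Id{(1,\x)}$ and shift all indices by two. A basis element $r\in Q_1\Id{\{e\}}$ will also denote the element from $(1,\x)$ to $(e,\x)$ with the same first two weights and no others. Call such elements \emph{local}.

Call a bimodule $M$ \emph{basic} if it is the bimodule of a crossing or a maximum, or the reflection of that of a leftmost minimum. By (K3), the bimodule of any unmarked piece is equivalent to a tensor product of basic ones, since a minimum can be slid to the far right. Let $M^+$ be the basic bimodule with two more strands on the left, matched to each other.

The basic bimodules are defined in~\cite[Sections~3, 5 and~7]{Bordered2} by formulas at the two strands involved. Weights on the new strands are simply carried from the inputs to the output. We use this feature of the definitions in the following form.

\begin{itemize}
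\item[(B1)] The generators of $M^+$ with preferred left idempotent are the $\g^e$. Here $\g$ is a generator of $M$, with left and right idempotents $\x$ and $\y$, and $(e,\y)$ is a preferred state. The idempotents of $\g^e$ are $(e,\x)$ and $(e,\y)$.

\item[(B2)] The operations of $M^+$ preserve the total weights $\omega_1$ and $\omega_2$. On the generators $\g^1$, with inputs in the image of $\iota$, they are the images of the operations of $M$.

\item[(B3)] For a local element $r$, we have $\delta^1_2(\g^1,r)=r\otimes\g^e$. An operation with two or more inputs vanishes if one input is local.
\end{itemize}

\begin{lemma}
\label{lem:Commute}
For basic $M$, there is an $\F[w,z]$-linear isomorphism $M\DT P\cong P\DT M^+$.
\end{lemma}

\begin{proof}
By (B1), $\g\otimes r\mapsto r\otimes\g^e$ is a bijection of generators. We check that it preserves the operations.

Let $\mathcal J\subset\Alg(n+1)$ be the ideal spanned by the pure elements with $\omega_1,\omega_2>0$. It annihilates $P$. By (B2), an operation of $M^+$ with an input in $\mathcal J$ has its output in $\mathcal J$. For composable local $r$ and pure $a$, we claim that
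\begin{equation}
\label{eq:Slide}
r\cdot a\equiv\iota(a')\cdot(r\bar a)\pmod{\mathcal J}.
\end{equation}
If $a$ ends at a preferred state, then either both sides lie in $\mathcal J$, or they have the same idempotents, weights and factors $C_{\{i,j\}}$. Otherwise the right side is zero. In that case the final state either contains $\{0,1\}$, so that $ra\in\mathcal J$, or has first element at least $3$, so that $ra=0$.

Given pure inputs $a_1,\dots,a_k$, put $r_k=r\bar a_1\cdots\bar a_k$. By (B3), the structure relation for a sequence with a local element inserted has only two terms. It allows us to move that element from one neighbor to the other. Alternating this with~\eqref{eq:Slide} gives, modulo $\mathcal J$,
\begin{align*}
r\cdot\delta^1_{k+1}(\g^e,a_1,\dots,a_k)&=\delta^1_{k+1}(\g^1,ra_1,a_2,\dots,a_k)\\
&\equiv\delta^1_{k+1}(\g^1,\iota(a_1'),\dots,\iota(a_k')r_k)\\
&=\textstyle\sum\iota(b)\,r_k\otimes\mathbf h^{f}.
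\end{align*}
Here $\sum b\otimes\mathbf h=\delta^1_{k+1}(\g,a_1',\dots,a_k')$, and $f$ is the final state of $r_k$. The last step uses (B2). For $k=0$, the outer terms agree by the structure relation for $(\g^1,r)$.

Now let the algebra outputs act on the generator $1$ of $P$. The left side becomes the operation on $r\otimes\g^e$ in $P\DT M^+$. The right side becomes the image of the operation on $\g\otimes r$ in $M\DT P$.
\end{proof}

\section{Computing link Floer homology}
\label{sec:Final}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The existence of $R(\Diag)$ follows by induction on the elementary pieces, using (K1) and Lemma~\ref{lem:Restrict}. Since $Q_1\Id{\{1\}}=\Clg(1)$, any such $R(\Diag)$, viewed as a free complex over $\Ring$, is homotopy equivalent to $Q_1\DT\Ralg(\Diag^+)$.

Replace each $V$ in this complex by $P$, using Lemma~\ref{lem:VP}. Pass to the algebras $\Alg$ by (K2), and to basic bimodules by (K3). Then use Lemma~\ref{lem:Commute} to move each $P$ below all the unmarked pieces. In the diagram, this pulls each marked minimum down the left side to the bottom. The unmarked pieces now form an upper diagram $T$ as in Theorem~\ref{thm:Close}, whose closure is $L$. By (K3) we may put $T$ in bridge position.

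By (K2), \eqref{eq:QP} and (K1), the resulting complex is homotopy equivalent to
\[ Q_1\DT P^{\DT(\ell-1)}\DT\tau\Ralg(T)\cong Q_\ell\DT\Ralg(T)\simeq Q_\ell\DT R(\Hup). \]
All these maps are $\Ring$-linear, because the variables act only on the factors $V$, $P$ and $Q_1$.

By Theorem~\ref{thm:Close} and Lemma~\ref{lem:Weak}, the last complex receives a weak equivalence from $\CFL(\HD)$. So the finitely generated free complexes $R(\Diag)$ and $\CFL(\HD)$ are joined by a zigzag of weak equivalences, and by Lemma~\ref{lem:Weak} they are homotopy equivalent. A homotopy equivalence survives any specialization of the variables, which gives the statement about $\widehat{\mathit{HFL}}(L)$.
\end{proof}

\end{document}
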